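\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\kk}{\mathsf k}
\newcommand{\KK}{\mathsf K}
\newcommand{\rr}{\mathsf r}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\title[The Krause--Zahlten formula holds asymptotically]{The Krause--Zahlten formula for the cross number holds asymptotically, uniformly in the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

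\begin{document}
\begin{abstract}
Let $G=C_{q_1}\oplus\cdots\oplus C_{q_s}$, where the $q_i$ are prime powers. The little cross number $\kk(G)$ is the largest value of $\sum 1/\ord(g_i)$ over the zero-sumfree sequences $g_1\cdots g_\ell$ in $G$. It is at least $\kk^*(G)=\sum(1-1/q_i)$, and a conjecture going back to Krause and Zahlten (1991) predicts equality. We prove that
\[
 \kk(G)\le\Bigl(1+C\,\frac{\log\log(P+1)}{\log P}\Bigr)\kk^*(G),
\]
where $P$ is the least prime divisor of $|G|$ and $C$ is an absolute constant. Thus the conjectured formula is correct up to a constant factor for every group. It is asymptotically correct as $P\to\infty$, with no restriction on the rank or on the number of prime divisors.
\end{abstract}
\maketitle

\section{Introduction}

Let $G=C_{q_1}\oplus\cdots\oplus C_{q_s}$ be a nontrivial finite abelian group, where the $q_i$ are prime powers. The number $\rr^*(G)=s$ is its \emph{total rank}. The \emph{cross number} of a sequence $S=g_1\cdots g_\ell$ over $G$ is
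\[
 \kk(S)=\sum_{i=1}^\ell\frac1{\ord(g_i)}.
\]
Its maximum over zero-sumfree sequences is denoted by $\kk(G)$, and its maximum over minimal zero-sum sequences by $\KK(G)$. These invariants originate in work of Krause~\cite{Krause} on class groups, and are basic in factorization theory; see \cite[Chapter~5]{GHK} and the survey~\cite{GG06}.

Taking $q_i-1$ copies of a generator of each $C_{q_i}$ gives
\begin{equation}\label{intro:lower}
 \kk(G)\ge\kk^*(G):=\sum_{i=1}^s\Bigl(1-\frac1{q_i}\Bigr),\qquad
 \KK(G)\ge\KK^*(G):=\kk^*(G)+\frac1{\exp(G)}.
\end{equation}
The conjecture that equality holds in \eqref{intro:lower} goes back to Krause and Zahlten~\cite{KZ}.

Geroldinger~\cite{Ger} proved it for $p$-groups, and further special families are treated in \cite{GHK,He,Kim}. For an arbitrary group the classical bound is $\kk(G)\le\log|G|$; see \cite[Section~5.5]{GHK}. Girard~\cite{Girard} found a bound depending only on the rank and on the number of prime divisors of $|G|$. He also showed that the conjecture holds asymptotically when these two parameters are fixed and the least prime divisor tends to infinity. Large rank is the difficult range: the corresponding formula for the Davenport constant of $C_n^r$ was recently disproved for every $n>1$ that is not a prime power~\cite{GGWZ}.

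We obtain a bound that is uniform in all parameters. For $P\ge2$, put
\[
 \delta(P)=\frac{\log\log(P+1)}{\log P}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $G$ is a nontrivial finite abelian group and $P$ is the least prime divisor of $|G|$, then
\[
 \kk(G)\le(1+C\delta(P))\,\kk^*(G),\qquad
 \KK(G)\le(1+C\delta(P))\,\KK^*(G).
\]
\end{theorem}

This determines the order of magnitude of both invariants for all groups, and their asymptotic value as $P\to\infty$. We do not decide the exact equality in \eqref{intro:lower}.

The proof also shows that, for large $P$, a nearly extremal sequence gets almost all of its cross number from terms of prime power order. Let $S_c$ be the subsequence of terms of $S$ whose order has at least two distinct prime divisors, and put $\kappa(S)=\kk(S)+\kk(S_c)$.

\begin{theorem}\label{thm:strong}
With the same notation, every zero-sumfree sequence $S$ over $G$ satisfies $\kappa(S)\le(1+C\delta(P))\,\rr^*(G)$.
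\end{theorem}

We treat subsequence sums as a problem of covering by lattice translates of a cube, a viewpoint found in Lev, Muzychuk and Pinchasi~\cite{LMP}. The dimension is the length of the sequence, so we cannot afford the logarithmic losses in general covering estimates such as~\cite{RR}. For elementary $p$-groups, a covering theorem independent of the rank was recently proved by Keevash~\cite{Keevash}. Our argument works over $\C$ and handles all primes together. It borrows three ideas from birational geometry: cutting down log canonical centers \cite{Kawamata,Helmke}, divisors of basis type~\cite{FO}, and bases adapted to two filtrations~\cite{AZ}.

\section{Notation and preliminaries}

Sequences are written multiplicatively, as in \cite{GG06}. We write $\langle S\rangle$ for the subgroup generated by the terms of $S$, and $\Sigma^0(S)$ for the set of its subsequence sums, including the empty sum. Logarithms are natural and implied constants are absolute.

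For a prime power $q=p^j$, let $\ell_q(G)$ be the $p$-rank of $p^{j-1}G$. It does not increase on passing to a subgroup. We have $|G|=\prod_{q}p^{\ell_q(G)}$ and $\rr^*(G)=\sum_p\ell_p(G)$. Put
\[
 \widetilde\rr(G)=\sum_{q=p^j}\frac{\ell_q(G)}{j^2}\le2\,\rr^*(G).
\]
For a subgroup $H\le G$ we use the two differences
\begin{equation}\label{eq:Delta}
 \Delta_1=\rr^*(G)-\rr^*(H),\qquad \Delta=\widetilde\rr(G)-\widetilde\rr(H),
\end{equation}
which satisfy $0\le\Delta_1\le\Delta$.

\begin{lemma}\label{lem:index}
Suppose that all prime divisors of $|G|$ are at least $P$. Let $g_i$, $i\in I$, be nonzero elements of orders $d_i$, and let $I_c$ be the set of $i$ for which $d_i$ is not a prime power. Put $J=[H+\langle g_i:i\in I\rangle:H]$. Then, for every $X\ge2$,
\begin{align}
 \log\frac{\prod_{i\in I}d_i}{J}&\ge(|I|+|I_c|-\Delta_1)\log P,\label{eq:index1}\\
 \log\frac{\prod_{i\in I}d_i}{J}&\ge\sum_{i\in I}\log\min\{d_i,X\}-9\Delta\log^3X.\label{eq:index2}
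\end{align}
\end{lemma}
\begin{proof}
Let $n_q$ count the $i\in I$ with $q\mid d_i$, and put $\lambda_q=\ell_q(G)-\ell_q(H)$. Adjoining $g_i$ to a subgroup increases $\ell_q$ by at most one, and does not change it if $q\nmid d_i$. Hence $J\le\prod_qp^{\min\{n_q,\lambda_q\}}$, while $\prod d_i=\prod_qp^{n_q}$. The left side of both inequalities is therefore at least $\sum_q\alpha_q(n_q-\lambda_q)$ whenever $0\le\alpha_q\le\log p$.

For \eqref{eq:index1}, take $\alpha_p=\log P$ for the primes dividing $|G|$, and all other $\alpha_q=0$. For \eqref{eq:index2}, take $\alpha_{p^j}=\log\min\{p,X\}$ if $p^{j-1}<X$, and $\alpha_{p^j}=0$ otherwise. Then $\sum_{q\mid d}\alpha_q\ge\log\min\{d,X\}$ for every $d$. Moreover, $\alpha_{p^j}\ne0$ implies $j\le2\log_2X$, so $j^2\alpha_{p^j}\le9\log^3X$.
\end{proof}

We next recall some complex geometry. A \emph{valuation} on a smooth variety means the order of vanishing $v$ along a prime divisor $\Gamma$ on a smooth proper birational model. Its \emph{center} is the image of $\Gamma$. Its \emph{log discrepancy} $a(v)$ is one plus the coefficient of $\Gamma$ in the relative canonical divisor.

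Let $D=\sum c_j\dv(s_j)$ be an effective $\mathbb Q$-divisor, $\mathfrak a$ a nonzero ideal, and $\epsilon\ge0$ rational. The pair $(D,\mathfrak a^\epsilon)$ is \emph{log canonical} (lc) at a point $y$ if
\[
 v(D)+\epsilon v(\mathfrak a)\le a(v)
\]
for all $v$ whose center contains $y$. It suffices to test the finitely many divisors of a log resolution, and the condition is open in $y$. If $D$ is lc, the center of a valuation with $v(D)=a(v)$ is called an \emph{lc center}. We use the following standard results.

\begin{enumerate}
\item[(F1)] If $D$ is lc at $y$ and $0<\eta<1$, then $\prod|s_j|^{-2(1-\eta)c_j}$ is integrable near $y$. If $f$ is holomorphic and $|f|^2\prod|s_j|^{-2c_j}|\mathfrak a|^{-2\epsilon}$ is integrable near $y$, then $v(f)+a(v)>v(D)+\epsilon v(\mathfrak a)$ for each $v$ with center $\{y\}$ \cite[Section~9.3.D]{Laz}.
\item[(F2)] In an algebraic family of pairs with fixed coefficients, being lc at a given point is a Zariski open condition on the parameter; see \cite[Theorem~3.1]{DK} and \cite[Section~9.5.D]{Laz}.
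\item[(F3)] If $D$ is lc, every irreducible component of the intersection of two lc centers is an lc center \cite[Proposition~1.5]{Kawamata}.
\item[(F4)] On $(\C^*)^n$, let $\varphi$ be the sum of a plurisubharmonic function and a smooth strictly plurisubharmonic function. Let $\theta$ be smooth and compactly supported, with $e^{-\varphi}$ integrable on the support of $\bar\partial\theta$. Then some $f$ satisfies $\bar\partial f=\bar\partial\theta$ and $\int|f|^2e^{-\varphi}<\infty$ for Haar measure. This is H\"ormander's theorem \cite[Corollary~5.3]{Dem}, applied to multiples of the invariant $n$-form.
\end{enumerate}

For a lattice $M$, the torus $\operatorname{Hom}(M,\C^*)$ has characters $z^\lambda$, $\lambda\in M$, and identity element $1$. For finite $A\subset M$, let $\C[A]$ be the span of the $z^\lambda$ with $\lambda\in A$. Put
\[
 v[A]=\sum_{j\ge1}\dim\{s\in\C[A]:v(s)\ge j\}.
\]
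This is the maximum of $\sum v(s)$ over the bases of $\C[A]$, and it is attained by any basis adapted to the filtration defined by $v$. We shall often use the fact that any two filtrations of a finite-dimensional space have a common adapted basis.

\begin{lemma}\label{lem:cover}
Let $D=\sum c_j\dv(s_j)$ be lc at $1\in\operatorname{Hom}(M,\C^*)$, where the $s_j$ are Laurent polynomials. Suppose that $v(D)=a(v)$ for some $v$ with center $\{1\}$. Then the weighted sum $\Pi=\sum c_j\operatorname{Newt}(s_j)$ of Newton polytopes satisfies $\Pi+M=M\otimes\R$.
\end{lemma}
\begin{proof}
Fix $x\in M\otimes\R$, a basis $\lambda_1,\dots,\lambda_n$ of $M$, and a small rational $\epsilon>0$. With $\eta=\epsilon/a(v)$, set
\[
 \varphi=(1-\eta)\sum_jc_j\log|s_j|^2+\epsilon\log\sum_k|z^{\lambda_k}-1|^2
 +\epsilon\log\Bigl(1+\sum_k|z^{\lambda_k}|^2\Bigr)+2\langle x,\log|z|\rangle .
\]
By (F1), $e^{-\varphi}$ is locally integrable on a punctured neighborhood of $1$. Also, a holomorphic germ $f$ at $1$ with $|f|^2e^{-\varphi}$ integrable must vanish at $1$.

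Apply (F4) to a cutoff function $\theta$ supported near $1$ and equal to one on a smaller neighborhood. Then $g=\theta-f$ is holomorphic and $g(1)=1$. Let $h$ be the support function of
\[
 \Pi'=(1-\eta)\Pi+2\epsilon\operatorname{conv}\{0,\lambda_1,\dots,\lambda_n\}+x.
\]
Since $\varphi\le2h(\log|z|)+\text{const}$, the function $|g|^2e^{-2h(\log|z|)}$ is integrable. By orthogonality of characters on the compact torus, some $\lambda\in M$ satisfies $\int e^{2\langle\lambda,y\rangle-2h(y)}\,dy<\infty$. This forces $\lambda\in\Pi'$. Letting $\epsilon\to0$, we find a point of $M$ in $\Pi+x$.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $W$ be a nonempty subset of a translate of $Q=\Z^r\cap\prod_{i=1}^r[0,n_i)$, where $r$ and the $n_i$ are positive integers, and write $|W|=|Q|/J$. Let $u[W]$ be defined as above, with $u$ the order at $0\in\C^r$ on the span of the functions $e^{\langle x,\cdot\rangle}$, $x\in W$. Then
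\[
 \frac{u[W]}{|W|}\ge\frac re\Bigl(\frac{n_1\cdots n_r}J\Bigr)^{1/r}-r.
\]
If all $n_i$ equal $n$, then also $u[W]/|W|\ge n\bigl(r/2-\sqrt{(r\log J)/2}\bigr)-r$.
\end{lemma}
\begin{proof}
A sum $\sum c_xe^{\langle x,\cdot\rangle}$ has order greater than $j$ exactly when $(c_x)$ annihilates all polynomials of degree at most $j$. These polynomials restrict to a space on $W$ of dimension at most $\#\{\gamma\in Q:|\gamma|\le j\}$, where $|\gamma|=\sum\gamma_i$. Hence $u[W]/|W|\ge\E|\gamma|$, where $\gamma$ is uniform on $|W|$ points of $Q$ with the smallest values of $|\gamma|$.

A nonnegative integer random variable of mean $m$ has entropy at most $\log(e(m+1))$. Thus $\log|W|\le r\log(e(\E|\gamma|/r+1))$, which is the first bound. For the second, put $m=r(n-1)/2$. Jensen's inequality and Hoeffding's lemma give
\[
 e^{\sigma(m-\E|\gamma|)}\le\E e^{\sigma(m-|\gamma|)}\le Je^{\sigma^2rn^2/8}\qquad(\sigma>0).
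\]
Now optimize in $\sigma$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:strong}}

In the two assertions below, $S=g_1\cdots g_N$ is a sequence of nonzero elements generating $G$. We put
\[
 d_i=\ord(g_i),\qquad w(F)=\sum_{i\in F}\frac1{d_i},\qquad
 \Lambda=\Bigl\{x\in\Z^N:\sum x_ig_i=0\Bigr\}.
\]
Let $e_1,\dots,e_N$ be the unit vectors. For a rational subspace $V\subset\R^N$, let $E_V=\{i:e_i\notin V\}$. Let $r_V(F)$ be the rank of $\{e_i:i\in F\}$ modulo $V$, and call $I$ \emph{independent} if $r_V(I)=|I|$. For such $I$ put
\[
 J_V(I)=[\Z^I:\Z^I\cap(\Lambda+V)].
\]

A \emph{box} $B$ is a vector of nonnegative rational side lengths $b_i=b_i(B)$. For $F\subset E_V$, define $\mu_V(B,F)$ to be the largest of $0$ and the following numbers. For each nonempty independent $I\subset F\cap\supp B$, with $r=|I|$ and $J=J_V(I)$, include
\[
 \frac re\Bigl(\frac1J\prod_{i\in I}b_i\Bigr)^{1/r},
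 \qquad\text{and also}\qquad
 b\Bigl(\frac r2-\sqrt{\frac{r\log J}2}\Bigr)\quad\text{if }b_i=b\text{ for all }i\in I.
\]

\medskip\noindent
\textbf{(C) Covering by a cube.}
Let $\omega>0$ be rational, and let finitely many boxes $B$ be given with rational weights $c_B>0$. Suppose that
\begin{equation}\label{eq:budget}
 \omega+\sum_Bc_Bb_i(B)<3\qquad(1\le i\le N).
\end{equation}
If $\Sigma^0(S)\ne G$, then there is a proper rational subspace $V$ such that every $F\subset E_V$ satisfies
\begin{align}
 \omega\,w(F)&\le r_V(F),\label{eq:Ca}\\
 \sum_Bc_B\,\mu_V(B,F)&\le r_V(F).\label{eq:Cb}
\end{align}

\noindent
\textbf{(W) Weight of the obstruction.}
Suppose that $\Sigma^0(S)\ne G$ and that all prime divisors of $|G|$ are at least $P$. Then $S$ has a proper subsequence $S_0$ such that, with $H=\langle S_0\rangle$ in \eqref{eq:Delta},
\[
 \kappa(S)-\kappa(S_0)\le\Delta_1+C_0\delta(P)\Delta.
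\]
Here $C_0$ is an absolute constant.
\medskip

The first subsection derives the theorems from (W), and (W) from (C). The other two prove (C).

\subsection{The reduction to a covering assertion}

\begin{lemma}\label{lem:W}
Assertion \textup{(W)} implies Theorems \ref{thm:main} and \ref{thm:strong}.
\end{lemma}
\begin{proof}
Fix $P$. We show by induction on the length that a zero-sumfree sequence $U$, over a group with no prime divisor below $P$, satisfies
\[
 \kappa(U)\le\rr^*(\langle U\rangle)+\Bigl(C_0\delta(P)+\frac6P\Bigr)\widetilde\rr(\langle U\rangle).
\]
This is clear for the empty sequence. Otherwise put $G=\langle U\rangle$, choose a term $g$ of largest order, and write $U=gS$. If $\langle S\rangle\ne G$, take $S_0=S$. If $\langle S\rangle=G$, then $-g\notin\Sigma^0(S)$, and we take $S_0$ from (W).

In both cases the inequality in (W) holds, and $H=\langle S_0\rangle$ is a proper subgroup. In the second case this is because the left side of that inequality is positive. Hence $\ell_q(H)<\ell_q(G)$ for some $q=p^j$. This $q$ divides the order of a term of $U$. Since $j^2\le3p^{j-1}$, we get
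\[
 \kappa(g)\le\frac2{p^j}\le\frac6{Pj^2}\le\frac6P\Delta.
\]
The induction hypothesis for $S_0$ completes the step.

Theorem~\ref{thm:strong} follows from $\widetilde\rr\le2\rr^*$. Theorem~\ref{thm:main} follows in turn, since $\kk^*(G)\ge(1-1/P)\rr^*(G)$ and $\KK(G)\le\kk(G)+1/P$.
\end{proof}

\begin{lemma}\label{lem:CW}
Assertion \textup{(C)} implies \textup{(W)}.
\end{lemma}
\begin{proof}
Let $0<\epsilon\le1/8$ be rational, to be chosen later. Put $\omega=1-4\epsilon$ and $\tau_s=2^s\omega$. Fix $s^*$ with $\tau_{s^*}>\max d_i$ and $2^{s^*}\ge\epsilon^{-8}$.

We use the cube of side $2+2\epsilon$, with weight one, and the following further boxes. For $0\le s\le s^*$, let $R_s\subset\{1,\dots,N\}$ contain each $i$ independently with probability $\pi_{s,i}=\min\{1,\tau_s/d_i\}$. Each outcome gives a box with sides $\epsilon2^{-s-1}/\pi_{s,i}$ for $i\in R_s$, and zero elsewhere. Its weight is the probability of that outcome. The left side of \eqref{eq:budget} is at most $3-\epsilon$.

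Take $V$ from (C), and write $E=E_V\ne\varnothing$ and $r=r_V$. Let $S_0$ consist of the terms with index outside $E$, and put $H=\langle S_0\rangle$. Since $J_V(I)\le[H+\langle g_i:i\in I\rangle:H]$, the lower bounds of Lemma~\ref{lem:index} apply to
\[
 \xi(I)=\log\frac{\prod_{i\in I}d_i}{J_V(I)}.
\]

\emph{Step 1: three estimates.}
Apply \eqref{eq:Cb} with $F=I$ independent, keeping only the cube. This gives $\epsilon|I|\le(2+2\epsilon)\sqrt{|I|\log J_V(I)/2}$, so
\begin{equation}\label{eq:noise}
 |I|\le3\epsilon^{-2}\log J_V(I).
\end{equation}
Next, let $I\subset R_s\cap F$ be an independent set depending on $R_s$, with $d_i\ge\tau_s$ on $I$. The sides indexed by $I$ are at least $\epsilon2^{-2s-1}d_i$. Hence \eqref{eq:Cb} gives
\begin{equation}\label{eq:random}
 r(F)\ge\frac{\epsilon}{e\,2^{2s+1}}\,\E\bigl(|I|\,e^{\xi(I)/|I|}\bigr),
\end{equation}
where the empty set contributes zero.

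Finally, suppose that $d_i\ge\tau_s$ on $F\subset E$, and that $\tau w(F')\le r(F')$ for all $F'\subset F$, where $\tau>0$. Then
\begin{equation}\label{eq:rank}
 \E\,r(R_s\cap F)\ge\frac{w(F)}{1/\tau+1/\tau_s}.
\end{equation}
Indeed, put $R=R_s\cap F$. The elements of $F$ spanned by $R$ have weight at most $r(R)/\tau$. The expected weight of the others is at most
\[
 \frac1{\tau_s}\sum_{i\in F}\pi_{s,i}\Pr\bigl(i\text{ is not spanned by }R\setminus\{i\}\bigr).
\]
The last sum is the expected number of coloops of $R$, which is at most $\E\,r(R)$.

\emph{Step 2: the sparse parts of $E$.}
Choose $F_s\subset E$ maximizing $\tau_sw(F)-r(F)$. By \eqref{eq:Ca} we may take $F_0=\varnothing$, and necessarily $F_{s^*}=E$. Maximality gives
\begin{equation}\label{eq:maximal}
 r(F_s)\le\tau_sw(F_s),\qquad \tau_sw(F)\le r(F)\quad(F\subset E\setminus F_s).
\end{equation}
In particular, $d_i\ge\tau_s$ on $E\setminus F_s$.

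For $s<s^*$, put $X=2^{3s+7}\epsilon^{-2}$ and $\beta=9\Delta\log^3X$. Divide $F_{s+1}\setminus F_s$ into $F^-$ and $F^+$ according as $d_i\le X$ or $d_i>X$. For independent $I\subset F^-$, inequality \eqref{eq:index2} says that $\log J_V(I)\le\beta$. By \eqref{eq:noise} and \eqref{eq:maximal},
\[
 \tau_sw(F^-)\le r(F^-)\le3\epsilon^{-2}\beta.
\]

Put $\rho=\E\,r(R_s\cap F^+)$. By \eqref{eq:rank}, $\rho\ge\tau_sw(F^+)/2$. If $\rho\le\beta$, then $\tau_sw(F^+)\le2\beta$. Otherwise apply \eqref{eq:random} to $F_{s+1}$, with $I$ a basis of $R_s\cap F^+$. Here $\xi(I)\ge|I|\log X-\beta$, and $x\mapsto xe^{-\beta/x}$ is convex. Therefore
\[
 2\tau_sw(E)\ge r(F_{s+1})\ge\frac{\epsilon X\rho}{e^22^{2s+1}}
 \ge\frac{\epsilon X\tau_sw(F^+)}{2^{2s+5}},
\]
which gives $w(F^+)\le\epsilon2^{-s-1}w(E)$.

Since $\log^3X=O(X^{1/6})=O(2^{s/2}\epsilon^{-1})$, in all cases
\[
 w(F_{s+1}\setminus F_s)\le O(\epsilon^{-3}2^{-s/2}\Delta)+\epsilon2^{-s-1}w(E).
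\]
Each element outside $F_s$ lies in $F_{s'+1}\setminus F_{s'}$ for some $s'\ge s$. Summing, we obtain
\begin{equation}\label{eq:tail}
 w(E\setminus F_s)\le O(\epsilon^{-3}2^{-s/2}\Delta)+\epsilon\,w(E)\qquad(0\le s\le s^*).
\end{equation}
With $s=0$ and $\epsilon=1/8$, this gives $\kappa(S)-\kappa(S_0)\le2w(E)=O(\Delta)$. Thus (W) holds for all $P$ below any absolute bound.

\emph{Step 3: the dense part of $E$.}
Let $P$ be large. Take $\epsilon=1/\lceil\log P\rceil$, and let $s$ be least with $2^s\ge\epsilon^{-8}$. Then $\tau_s\le P\le d_i$ for all $i$. Put $F=F_s$, and let $F_c\subset F$ consist of the $i$ for which $d_i$ is not a prime power. We claim that
\begin{equation}\label{eq:dense}
 w(F)+w(F_c)\le(1+O(\delta(P)))\Delta_1.
\end{equation}

We may assume $F\ne\varnothing$. Let $I$ be a basis of $R_s\cap F$ extending a basis of $R_s\cap F_c$, and put $m=r(R_s\cap F)+r(R_s\cap F_c)$. By \eqref{eq:Ca} and \eqref{eq:rank}, with $\tau=\omega$,
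\[
 \overline m:=\E\,m\ge(1-5\epsilon)\bigl(w(F)+w(F_c)\bigr).
\]
We have $m/2\le|I|\le m$, and \eqref{eq:index1} gives $\xi(I)\ge(m-\Delta_1)\log P$. Hence
\[
 |I|\,e^{\xi(I)/|I|}\ge\max\Bigl\{0,\frac m2\bigl(P^{1-\Delta_1/m}-1\bigr)\Bigr\}.
\]
The right side, taken to be zero at $m=0$, is convex in $m$. Apply \eqref{eq:random}, and use $r(F)\le2^sw(F)\le2^{s+2}\overline m$. We find
\[
 P^{1-\Delta_1/\overline m}\le1+16e\,2^{3s}\epsilon^{-1}=O(\epsilon^{-25}).
\]
Thus $1-\Delta_1/\overline m\le O(\delta(P))$, which proves \eqref{eq:dense}.

Together with \eqref{eq:tail}, this yields
\[
 \kappa(S)-\kappa(S_0)\le(1+O(\delta(P)))\Delta_1+O(\epsilon\Delta)+2\epsilon\,w(E).
\]
Since $w(E)\le\kappa(S)-\kappa(S_0)$ and $\Delta_1\le\Delta$, assertion (W) follows.
\end{proof}

\subsection{Log canonical systems on a torus}

Put $\T=\operatorname{Hom}(\Lambda,\C^*)$. For a rational subspace $V$, put $\Lambda_V=\Lambda\cap V$, and let $Z_V$ be the subtorus on which the characters in $\Lambda_V$ are trivial. Every subtorus has this form. We have $\T\cong\T_V\times Z_V$, where $\T_V=\operatorname{Hom}(\Lambda_V,\C^*)$. From now on, all valuations have center containing $1$.

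A \emph{system} is a finite formal sum
\[
 \A=\sum_Ac_A[A]+\sum_\lambda c_\lambda\langle\lambda\rangle
\]
with nonnegative rational coefficients, where the $A\subset\Lambda$ are finite sets and the $\lambda\in\Lambda$ are nonzero. Choosing a basis of each $\C[A]$ gives a \emph{divisor of} $\A$:
\[
 \sum_Ac_A\sum_{s\text{ in the basis}}\dv(s)+\sum_\lambda c_\lambda\dv(1-z^\lambda).
\]
Translating a set $A$ by an element of $\Lambda$ does not change these divisors. The largest value of a valuation $v$ on them is
\[
 v(\A)=\sum c_A\,v[A]+\sum c_\lambda\,v(1-z^\lambda).
\]
We call $\A$ \emph{lc} if $v(\A)\le a(v)$ for all $v$, and call $v$ \emph{tight} if equality holds.

\begin{lemma}\label{lem:center}
Suppose that $\A$ is lc and has a tight valuation. Among the centers of tight valuations there is one contained in all the others, and it is a subtorus.
\end{lemma}
\begin{proof}
Given two tight valuations, choose bases adapted to both. The resulting divisor is lc near $1$, and both centers are lc centers of it. By (F3), a component of their intersection through $1$ is again the center of a tight valuation. Hence a center $Z$ of least dimension is contained in all the others.

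Let $v$ be tight with center $Z$, and let $y\in Z$. Translate $v$ to a valuation $v'$ with center $y^{-1}Z\ni1$. Each $\C[A]$ is invariant under translation, so $v'[A]=v[A]$. If $v(1-z^\lambda)>0$, then $y^\lambda=1$, and this binomial is invariant under translation by $y$. Thus $v'(\A)\ge v(\A)$, and $v'$ is tight. It follows that $Z\subset y^{-1}Z$, whence $yZ=Z$. So $Z$ is a closed irreducible subgroup.
\end{proof}

\begin{lemma}\label{lem:threshold}
Suppose that $\A_0$ is lc and $\A_1$ is not. There is a rational $\theta\in[0,1)$ such that $\A_\theta=(1-\theta)\A_0+\theta\A_1$ is lc and has a tight valuation $v$ with $v(\A_1)>a(v)$.
\end{lemma}
\begin{proof}
The choices of bases for the two systems form an algebraic variety. For rational $\theta\in[0,1]$, the choices whose divisor is not lc at $1$ form a closed set $\mathcal Y_\theta$, by (F2). These sets increase with $\theta$, since $\mathcal Y_0$ is empty. Let $\theta_0$ be the infimum of the $\theta$ with $\mathcal Y_\theta\ne\varnothing$. Then $\theta_0<1$, and $v(\A_{\theta_0})\le a(v)$ for all $v$.

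By the Noetherian property, one choice belongs to $\mathcal Y_\theta$ for all rational $\theta>\theta_0$. On a log resolution of that choice, one valuation $v$ violates the lc inequality for all these $\theta$. It gives equality at $\theta_0$. Hence $\theta_0$ is rational and $v$ is as required.
\end{proof}

Define $\A^V$ by splitting each $A$ into its intersections with the cosets of $V$, and deleting each $\langle\lambda\rangle$ with $\lambda\notin V$. Clearly $v(\A^V)\le v(\A)$. After translating its sets into $\Lambda_V$, we may regard $\A^V$ as a system on $\T_V$.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item If $\A^V$ is lc, then $v(\A)\le a(v)$ for every $v$ whose center contains $Z_V$.
\item If $\A$ is lc and has a tight valuation with center $Z_V$, then $\A^V$ is lc and has a tight valuation on $\T_V$ with center $\{1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the center of $v$ contain $Z_V$. Then $v(1-z^\lambda)=0$ for $\lambda\notin V$, so we omit these terms from $\A$. Choose a homomorphism $h:\Lambda\to\Z$ that vanishes on $\Lambda_V$ and separates the finitely many $V$-cosets met by the sets $A$. It defines a one-parameter subgroup $\rho:\C^*\to Z_V$.

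Choose bases adapted both to $v$ and to the filtration by $h(s)$, the least value of $h$ on the monomials of $s$. Let $D$ be the resulting divisor, so that $v(D)=v(\A)$. Replace each basis element $s$ by
\[
 \zeta^{-h(s)}s(\rho(\zeta)z).
\]
This gives an algebraic family $D_\zeta$, $\zeta\in\C$. For $\zeta\ne0$ it is a translate of $D$, and $D_0$ is a divisor of $\A^V$.

Let $\mathfrak a$ be the ideal of $Z_V$, and let $\epsilon\ge0$. If $(D_0,\mathfrak a^\epsilon)$ is lc at $1$, then (F2) shows that $(D,\mathfrak a^\epsilon)$ is lc at some point $\rho(\zeta)\in Z_V$. Consequently
\begin{equation}\label{eq:degenerate}
 v(\A)+\epsilon v(\mathfrak a)\le a(v).
\end{equation}
Taking $\epsilon=0$ proves (1).

For (2), let $v$ be the given tight valuation. The divisor $D_0$ is lc at $1$ and is pulled back from $\T_V$. Suppose that $\{1\}$ is not an lc center there. A log resolution then shows that $(D_0,\mathfrak a^\epsilon)$ is lc at $1$ for small $\epsilon>0$. This contradicts \eqref{eq:degenerate}, since $v(\mathfrak a)>0$.
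\end{proof}

Now let $V\subsetneq V'$ be rational subspaces. Let $v$ be a valuation on $\T_V$ with center $\{1\}$, and let $u$ be the order of vanishing along $Z_{V'}$ in $Z_V$. Thus $a(u)=\dim V'/V$. Pull both back to $\T\cong\T_V\times Z_V$. For a positive integer $m$, let $\nu$ be the monomial valuation with weights $m$ and $1$ along the two corresponding divisors. Then
\[
 a(\nu)=m\,a(v)+a(u),\qquad \nu(f)\ge m\,v(f)+u(f)
\]
for regular functions $f$. When $V=0$, we use the conventions $v=0$, $a(v)=0$ and $\nu=u$.

\begin{lemma}\label{lem:rows}
Let $A$ be a finite set of sums $y+\beta$, where $y\in\Lambda_V$ and the elements $\beta\in\Lambda$ are distinct modulo $V$. Define its rows and columns by
\[
 A_\beta=\{y:y+\beta\in A\},\qquad A^y=\{\beta:y+\beta\in A\},
\]
and regard the elements of $A^y$ as characters of $Z_V$. For all large $m$,
\[
 \nu[A]\ge m\sum_\beta v[A_\beta]+\sum_yu[A^y].
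\]
\end{lemma}
\begin{proof}
The case $V=0$ is immediate. Otherwise write $z^\beta=z^{\gamma(\beta)}\chi_\beta$, where $\gamma(\beta)\in\Lambda_V$ and $\chi_\beta$ is a character of the factor $Z_V$. Let $L$ be the span of the $z^y\chi_\beta$ with $y+\beta\in A$. Choose a basis of $L$ adapted to both $v$ and $u$. Comparing it with bases assembled from rows, and from columns, gives
\[
 \sum_sv(s)\ge\sum_\beta v[A_\beta],\qquad \sum_su(s)\ge\sum_yu[A^y].
\]

Write a basis element as $s=\sum_\beta f_\beta\chi_\beta$, with $f_\beta$ on $\T_V$. The $\chi_\beta$ are distinct characters, so $v(s)=\min_\beta v(f_\beta)$. The functions $s'=\sum_\beta f_\beta z^\beta$ form a basis of $\C[A]$. Since $v(z^{\gamma(\beta)}-1)\ge1$, we have $v(s'-s)\ge v(s)+1$. Hence $\nu(s')\ge m\,v(s)+u(s)$ as soon as $m\ge u(s)$. Sum over the basis.
\end{proof}

\subsection{Covering by a cube}

\begin{proof}[Proof of \textup{(C)}]
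Suppose that every proper rational $V$ admits a set $F\subset E_V$ violating \eqref{eq:Ca} or \eqref{eq:Cb}. We shall prove that $\Sigma^0(S)=G$.

Since $J_V(I)\le|G|$, both sides of \eqref{eq:Cb} take finitely many values as $V$ and $F$ vary. Hence there is $\eta>0$ such that every violation of \eqref{eq:Cb} is by more than $\eta$. Fix a positive integer $t$ such that, for all $i$ and $B$,
\begin{equation}\label{eq:t}
 tb_i(B)\in d_i\Z,\qquad \frac Nt\sum_Bc_B<\eta,\qquad
 \omega+\sum_Bc_B\Bigl(b_i(B)+\frac{3N}t\Bigr)<3.
\end{equation}

\emph{Step 1: admissible systems.}
For a box $B$ with support $R$, put $Q_B=\{x\in\Z^R:0\le x_i<tb_i\}$. A \emph{pattern} for $B$ is a finite nonempty set $Y\subset\Lambda$ with a map $\iota:Y\to\Z^R$. It has \emph{error at most} $k$ if each of the $N$ coordinates of $y-\iota(y)$ varies by at most $k$ on $Y$. Its system is
\[
 \frac1{t\,|Y|\,|Q_B|}\sum_{\xi\in\Z^R}[Y_\xi],\qquad Y_\xi=\iota^{-1}(\xi+Q_B),
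\]
where empty sets are ignored. We may translate $Y$ by an element of $\Lambda$, keeping the values of $\iota$, without changing the error or the divisors.

Call a system \emph{admissible with error $k$} if it has the form
\[
 \sum_ic_i\langle d_ie_i\rangle+\sum_Bc_B\A_B,\qquad 0\le c_i\le\frac\omega{d_i},
\]
where $\A_B$ is a convex combination of systems of patterns for $B$ with error at most $k$. This class is convex. It is also closed under $\A\mapsto\A^V$. Indeed, splitting a pattern system gives a convex combination of the systems of the pieces of $Y$.

We have $\sum_\xi|Y_\xi|=|Y||Q_B|$, and $Y_\xi$ has width at most $tb_i+k$ in coordinate $i$. By \eqref{eq:t}, if $k\le3N$, then the polytope of Lemma~\ref{lem:cover}, formed from any divisor of an admissible system, has width less than $3$ in every coordinate.

Call $V$ \emph{reached} if there is an lc admissible system $\A$ with error $3\dim V$ such that:
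\begin{enumerate}
\item all its patterns lie in $\Lambda_V$, and $c_i=0$ for $i\in E_V$;
\item if $V\ne0$, it has a tight valuation $v$ on $\T_V$ with center $\{1\}$.
\end{enumerate}
The subspace $0$ is reached, using the one-point patterns $Y=\{0\}$. If $V$ is reached, Lemma~\ref{lem:cover} supplies a polytope $\Pi\subset V$ such that
\begin{equation}\label{eq:Pi}
 \Pi+\Lambda_V=V,\qquad \Pi\text{ has width less than }3\text{ in every coordinate}.
\end{equation}
For $V=0$ we take $\Pi=\{0\}$.

\emph{Step 2: a system that is not lc.}
Let a proper subspace $V$ be reached, with system $\A$ and valuation $v$. Choose a violating set $F\subset E_V$, and put $V'=V+\operatorname{span}\{e_i:i\in F\}$. Define $u$ and $\nu$ as before Lemma~\ref{lem:rows}, so that $a(u)=r_V(F)$. We construct an admissible system $\A_1$, with error $3\dim V+3$, such that $\A_1^V=\A$ up to translation of sets, and
\begin{equation}\label{eq:notlc}
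 \nu(\A_1)>m\,v(\A)+r_V(F)=a(\nu)
\end{equation}
for large $m$.

If $F$ violates \eqref{eq:Ca}, take
\[
 \A_1=\A+\sum_{i\in F}\frac\omega{d_i}\langle d_ie_i\rangle.
\]
Each new binomial vanishes on $Z_{V'}$, the center of $\nu$. Thus it has value at least one, and \eqref{eq:notlc} follows.

Suppose that $F$ violates \eqref{eq:Cb}. For each $B$ with $\mu=\mu_V(B,F)>0$, choose an independent set $I$ attaining $\mu$. Put
\[
 L=\Z^I\cap(\Lambda+V),\qquad \Omega=L\cap[0,n)^I,
\]
where $n$ is large. By \eqref{eq:Pi}, for each $x\in\Omega$ there is $\beta(x)\in\Lambda\cap(x+\Pi)$. These elements are distinct modulo $V$. Replace every pattern $(Y,\iota)$ for $B$ by
\[
 Y'=\{y+\beta(x):y\in Y,\ x\in\Omega\},\qquad \iota'(y+\beta(x))=\iota(y)+x.
\]
This increases the error by at most $3$. Let $\A_1$ be the resulting system.

The rows of $Y'_\xi$ are the sets $Y_{\xi-x}$, $x\in\Omega$. Hence $\A_1^V=\A$ up to translation. Modulo $V$, the columns of $Y'_\xi$ are the sets $\Omega\cap(\xi-\iota(y)+Q_B)$, $y\in Y$. By Lemma~\ref{lem:rows}, the value of $\nu$ on the new pattern system exceeds $m$ times the value of $v$ on the old one by at least
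\begin{equation}\label{eq:columns}
 \frac1{t\,|\Omega|\,|Q_B|}\sum_\xi u[\Omega\cap(\xi+Q_B)].
\end{equation}

The sets in this sum have total size $|\Omega||Q_B|$. As $n\to\infty$, a proportion $1-o(1)$ of that total comes from sets $W$ equal to all of $L\cap(\xi+Q_B)$. Since $d_ie_i\in L$ for $i\in I$ and $d_i\mid tb_i$, such a nonempty $W$ has density exactly $1/J_V(I)$ in a grid with sides $tb_i$, $i\in I$.

The characters in $W$ are trivial on $Z_{V'}$, so on their span $u$ is the order at the identity of $Z_V/Z_{V'}$. The $e_i$, $i\in I$, are independent linear forms on the Lie algebra of this quotient. Lemma~\ref{lem:mult} therefore gives $u[W]\ge(t\mu-N)|W|$. Thus \eqref{eq:columns} is at least $\mu-N/t-o(1)$. Summing over the patterns and boxes,
\[
 \nu(\A_1)\ge m\,v(\A)+\sum_Bc_B\,\mu_V(B,F)-\frac Nt\sum_Bc_B-o(1).
\]
Choose first $n$ and then $m$ large. By \eqref{eq:t}, we obtain \eqref{eq:notlc}.

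\emph{Step 3: a larger subspace is reached.}
Apply Lemma~\ref{lem:threshold} to $\A$ and $\A_1$. We get an admissible lc system $\A_\theta$ and a tight valuation $v_1$ with $v_1(\A_1)>a(v_1)$. Since $\A_1^V$ is lc, Lemma~\ref{lem:split}(1) shows that the center of $v_1$ does not contain $Z_V$.

If $V\ne0$, the pullback of $v$ has center $Z_V$. It is still tight for $\A_\theta$, because $v(\A_1)\ge v(\A_1^V)=a(v)$. If $V=0$, then $Z_V=\T$. In either case, the smallest center in Lemma~\ref{lem:center} is a subtorus $Z_{V''}$ properly contained in $Z_V$. Thus $V''\supsetneq V$. By Lemma~\ref{lem:split}(2), the system $\A_\theta^{V''}$, with its patterns translated into $\Lambda_{V''}$, shows that $V''$ is reached.

After at most $N$ steps, $\R^N$ is reached. By \eqref{eq:Pi}, a translate of $\Pi$ lies in the open cube $(-1,2)^N$, and its translates by $\Lambda$ cover $\R^N$. The integer points of this cube are $\{0,1\}^N$. Hence $\Z^N=\{0,1\}^N+\Lambda$, which says that $\Sigma^0(S)=G$. This proves (C).
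\end{proof}

Theorems \ref{thm:main} and \ref{thm:strong} now follow from Lemmas \ref{lem:W} and \ref{lem:CW}.

\end{document}
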